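\documentclass[a4paper,oneside,12pt,reqno]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}

\title{A short proof of the rigidity of free boundary MOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of a theorem of A. Mendes on marginally outer trapped surfaces (MOTS) in initial data sets obeying the interior and the boundary dominant energy conditions: if a compact, stable, weakly outermost free boundary MOTS carries no metric of positive scalar curvature with minimal boundary, then it has an outer neighborhood foliated by Ricci flat free boundary MOTS with totally geodesic boundary and vanishing outward null second fundamental form, on which both energy conditions saturate. The proof rests on one integral identity, valid in all dimensions $n\ge2$, which gives the infinitesimal rigidity and at the same time reduces the stability operator to the Neumann Laplacian. We also show that the stability hypothesis is redundant.
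\end{abstract}

\maketitle

\section{Introduction}

By a theorem of S. W. Hawking \cite{Hawking}, the dominant energy condition (DEC) forces the horizon of a stationary black hole in four spacetime dimensions to have spherical cross-sections. G. J. Galloway and R. Schoen \cite{GallowaySchoen} found the higher dimensional counterpart: under the DEC, a closed stable marginally outer trapped surface (MOTS) carries a metric of positive scalar curvature, apart from a borderline case in which it is Ricci flat. That case was then analyzed by Galloway, first inside a spacetime \cite{Galloway2008} and later in terms of initial data alone. The terminology is recalled in Section \ref{sec.2}.

\begin{thm}[\cite{Galloway2018}]\label{thm.closed}
In an initial data set of dimension $n+1\ge3$ obeying the DEC, a closed weakly outermost MOTS that carries no metric of positive scalar curvature has an outer neighborhood foliated by Ricci flat MOTS with vanishing outward null second fundamental form.
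\end{thm}

For initial data sets with boundary, S. Almaraz, L. L. de Lima, and L. Mari \cite{AlmarazLimaMari} formulated a boundary DEC, and A. Alaee, M. Lesourd, and S.-T. Yau \cite{AlaeeLesourdYau} defined stability for free boundary MOTS. In this setting, A. Mendes obtained the following theorem, of which we give a simpler proof.

\begin{thm}[{\cite[Theorem 1.4]{Mendes}}]\label{thm.main}
Assume that the interior and the boundary DEC hold in an initial data set with boundary $(M^{n+1},g,K)$, $n\ge2$. Consider a compact free boundary MOTS $\Sigma$ that is stable and weakly outermost, and that carries no metric of positive scalar curvature with minimal boundary. Then $\Sigma$ has an outer neighborhood $U\cong[0,\epsilon)\times\Sigma$ whose slices $\Sigma_t\cong\{t\}\times\Sigma$ have the following properties:
\begin{enumerate}
\item $\Sigma_t$ is a free boundary MOTS with $\chi^+=0$.
\item The induced metric of $\Sigma_t$ is Ricci flat, and $\p\Sigma_t$ is totally geodesic in $\Sigma_t$.
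\item $\mu=|J|$ on $\Sigma_t$, hence on $U$, and $J$ vanishes on $T\Sigma_t$.
\item $H^{\p M}=|(\iota_\varrho\pi)^\top|$ along $\p\Sigma_t$, and $(\iota_\varrho\pi)^\top$ vanishes on $T\p\Sigma_t$.
\end{enumerate}
\end{thm}

The leaves $\Sigma_t$, $t>0$, cannot exist when $\Sigma$ is outermost. This yields the free boundary version of Hawking's theorem \cite[Theorem 1.5]{Mendes}: under the two energy conditions, an outermost stable compact free boundary MOTS carries a metric of positive scalar curvature with minimal boundary.

To our knowledge, the original proof of Theorem \ref{thm.main} is the only one available; the later works \cite{AlmeidaMendes,FerreiraNunes} quote the theorem or its lemmas. That proof symmetrizes the stability operator $L$ and solves a Robin eigenvalue problem. It then makes a conformal change, solves a second eigenvalue problem, makes a second conformal change, and invokes a deformation lemma of A. Carlotto and C. Li \cite{CarlottoLi}, with a separate argument for $n=2$. Finally, in order to construct a foliation, it determines the kernels of $L$ and of its adjoint and applies the Fredholm alternative.

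We replace these steps by one intrinsic statement, Lemma \ref{lemma.key}, about a metric and a vector field $Y$. Its proof uses one eigenfunction and one conformal change, in every dimension. The eigenvalue problem does not involve $K$, and it is chosen so that the conclusion includes $Y=0$. This conclusion makes $L$ conjugate to the Neumann Laplacian, so no theory of nonsymmetric operators is needed. The freedom to vary $Y$ also gives a direct proof of Ricci flatness, with no deformation lemma and no differentiation of eigenvalues.

Several ingredients are not ours. The overall plan, a foliation with constant null mean curvature followed by a differential inequality, is Galloway's \cite{Galloway2008,Galloway2018}, adapted to free boundaries in \cite{AlaeeLesourdYau,Mendes} following L. Ambrozio \cite{Ambrozio}. The field $Y$ and the completion of the square come from \cite{SchoenYau,GallowaySchoen}. The vanishing of $Y$, and its relation to the Laplacian, appear at a later stage in \cite[Lemma 3.5]{Mendes}. Our eigenvalue is, up to a factor, G. Perelman's $\lambda$ \cite{Perelman} with the boundary term considered by J. Lott \cite{Lott}. Deducing Ricci flatness by varying the metric is an idea of J.-P. Bourguignon (see \cite{KazdanWarner}, and \cite{BarbosaConrado,CarlottoLi} for manifolds with boundary).

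Section \ref{sec.2} fixes the notation. Section \ref{sec.3} contains the auxiliary results, and Section \ref{sec.4} completes the proof of Theorem \ref{thm.main}. Section \ref{sec.5}, which is not needed for that proof, shows that every weakly outermost compact free boundary MOTS is stable. This answers a question of E. Ferreira and I. Nunes \cite[Section 2.3]{FerreiraNunes}.

\section{Marginally Outer Trapped Surfaces}\label{sec.2}

Throughout, $(M^{n+1},g)$ is a smooth Riemannian manifold with boundary and $K$ is a smooth symmetric $2$-tensor on it. Write $\tau=\tr K$ and
\[
\pi=K-\tau g,\qquad \mu=\tfrac12\left(R-|K|^2+\tau^2\right),\qquad J=\Div\pi .
\]
Let $\varrho$ be the outward unit normal of $\p M$, let $\II^{\p M}=\langle\nabla_\cdot\varrho,\cdot\rangle$ and $H^{\p M}=\tr\II^{\p M}$, and let $(\iota_\varrho\pi)^\top$ be the restriction of $\pi(\varrho,\cdot)$ to $T\p M$. The \textsl{interior DEC} and the \textsl{boundary DEC} are the inequalities
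\[
\mu\ge|J|\ \text{ on } M,\qquad H^{\p M}\ge|(\iota_\varrho\pi)^\top|\ \text{ on }\p M.
\]

As in \cite{Mendes}, hypersurfaces $\Sigma$ are compact, connected, two-sided, and properly embedded, with a chosen unit normal $N$. We denote the induced metric by $\gamma$ and its scalar curvature by $R^\Sigma$. The outward conormal of $\p\Sigma$ is $\nu$, and $\II^{\p\Sigma}$ and $H^{\p\Sigma}$ are the second fundamental form and the mean curvature of $\p\Sigma$ in $\Sigma$ with respect to $\nu$. The \textsl{outward null second fundamental form} and the \textsl{null mean curvature} are
\[
\chi^+=K|_\Sigma+\langle\nabla_\cdot N,\cdot\rangle,\qquad\theta^+=\tr\chi^+,
\]
and $\Sigma$ is a \textsl{MOTS} when $\theta^+=0$. It is \textsl{free boundary} when $\langle N,\varrho\rangle=0$ on $\p\Sigma$. In that case $\nu=\varrho$, and hence
\begin{equation}\label{eq.free}
H^{\p M}=H^{\p\Sigma}+\II^{\p M}(N,N),\qquad \pi(\varrho,N)=\langle X,\nu\rangle,
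\end{equation}
where $X$ is the vector field on $\Sigma$ dual to $K(N,\cdot)|_\Sigma$.

From now on $\nabla$, $\Div$, and $\Delta=\Div\nabla$ refer to $\gamma$. On any free boundary hypersurface, MOTS or not, put
\begin{align*}
L\phi&=-\Delta\phi+2\langle X,\nabla\phi\rangle+\left(\tfrac12R^\Sigma-\mu-J(N)-\tfrac12|\chi^+|^2+\Div X-|X|^2\right)\phi,\\
B\phi&=\p_\nu\phi-\II^{\p M}(N,N)\phi .
\end{align*}
Suppose that $\Sigma$ is free boundary with constant $\theta^+$, and vary it with normal speed $\phi$, keeping its boundary on $\p M$. The first variation formulas (see \cite{AnderssonEichmairMetzger} and \cite[Proposition 17]{Ambrozio}) read
\begin{equation}\label{eq.variation}
\frac{d}{dt}\Big|_{t=0}\theta^+=L\phi+\left(\tau-\tfrac12\theta^+\right)\theta^+\phi,\qquad
\frac{d}{dt}\Big|_{t=0}\langle N,\varrho\rangle=-B\phi .
\end{equation}
The tangential part of the velocity does not contribute, because $\theta^+$ is constant on $\Sigma$ and $\langle N,\varrho\rangle$ is constant on $\p\Sigma$.

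A free boundary MOTS is \textsl{stable} if $L\phi\ge0$ and $B\phi=0$ for some smooth $\phi\ge0$, $\phi\not\equiv0$. Such a $\phi$ is positive, by the strong maximum principle and Hopf's lemma. A separating MOTS $\Sigma$, with $N$ pointing to the outside, is \textsl{weakly outermost} (respectively, \textsl{outermost}) if no other free boundary hypersurface outside $\Sigma$ and homologous to it has $\theta^+<0$ (respectively, $\theta^+\le0$). Admitting only free boundary competitors can only weaken these hypotheses.

Fix $0<\alpha<1$. Apart from the inverse function theorem and Schauder regularity, the proof of Theorem \ref{thm.main} uses two textbook facts. First, a Schr\"odinger operator on $\Sigma$ with a Robin boundary condition has a smooth positive first eigenfunction. Second, for $f\in C^{0,\alpha}(\Sigma)$ and $b\in C^{1,\alpha}(\p\Sigma)$, the Neumann problem $\Delta v=f$, $\p_\nu v=b$ is solvable in $C^{2,\alpha}(\Sigma)$ exactly when $\int_\Sigma f=\int_{\p\Sigma}b$, and the solution is unique up to an additive constant.

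\section{Auxiliary Results}\label{sec.3}

To a metric $\gamma$ and a vector field $Y$ on $\Sigma$ we associate the functions
\[
\cR(\gamma,Y)=\tfrac12R^\Sigma+\Div Y-|Y|^2\ \text{ on }\Sigma,\qquad
\cH(\gamma,Y)=H^{\p\Sigma}-\langle Y,\nu\rangle\ \text{ on }\p\Sigma .
\]

\begin{lemma}\label{lemma.key}
Let $\Sigma^n$, $n\ge2$, be a compact connected manifold with boundary that carries no metric of positive scalar curvature with minimal boundary. If $\cR(\gamma,Y)\ge0$ and $\cH(\gamma,Y)\ge0$, then:
\begin{enumerate}
\item[(a)] $Y$, $\cR(\gamma,Y)$, and $\cH(\gamma,Y)$ vanish identically.
\item[(b)] $\gamma$ is Ricci flat with totally geodesic boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a first eigenfunction $u>0$ of the problem
\[
-2\Delta u+\tfrac12R^\Sigma u=\lambda u\ \text{ on }\Sigma,\qquad 2\p_\nu u+H^{\p\Sigma}u=0\ \text{ on }\p\Sigma .
\]
For $w=\frac{2}{n-1}\ln u$, the scalar curvature $\hat R$ and the boundary mean curvature $\hat H$ of $e^{2w}\gamma$ satisfy
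\begin{align*}
e^{2w}\hat R&=R^\Sigma-2(n-1)\Delta w-(n-1)(n-2)|\nabla w|^2=2\lambda+\tfrac{4}{n-1}|\nabla\ln u|^2,\\
e^{w}\hat H&=H^{\p\Sigma}+(n-1)\p_\nu w=0 .
\end{align*}
The hypothesis on $\Sigma$ therefore forces $\lambda\le0$. On the other hand,
\[
\lambda\int_\Sigma u^2=\int_\Sigma\left(2|\nabla u|^2+\tfrac12R^\Sigma u^2\right)+\int_{\p\Sigma}H^{\p\Sigma}u^2 .
\]
Adding $0=\int_\Sigma\Div(u^2Y)-\int_{\p\Sigma}u^2\langle Y,\nu\rangle$ to the right-hand side, we arrive at
\begin{equation}\label{eq.key}
\lambda\int_\Sigma u^2=\int_\Sigma\left(|\nabla u|^2+|\nabla u+uY|^2+\cR(\gamma,Y)u^2\right)+\int_{\p\Sigma}\cH(\gamma,Y)u^2 .
\end{equation}
The four terms on the right are nonnegative, so they all vanish. This proves (a).

(b) By (a), $R^\Sigma=0$ and $H^{\p\Sigma}=0$. Given a smooth symmetric $2$-tensor $h$, let $\dot R$ and $\dot H$ be the derivatives of these curvatures along $\gamma+sh$ at $s=0$. With $\omega=\Div h-d\tr h$, they are given by the usual formulas
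\[
\dot R=\Div\omega-\langle\Ric,h\rangle,\qquad
2\dot H=-\omega(\nu)-\Div_{\p\Sigma}\big(h(\nu,\cdot)|_{\p\Sigma}\big)-\langle\II^{\p\Sigma},h\rangle
\]
(see, e.g., \cite[Section 2]{BarbosaConrado}). The divergence theorem gives
\begin{equation}\label{eq.action}
\int_\Sigma\tfrac12\dot R+\int_{\p\Sigma}\dot H=-\frac12\int_\Sigma\langle\Ric,h\rangle-\frac12\int_{\p\Sigma}\langle\II^{\p\Sigma},h\rangle .
\end{equation}
Let $a$ be this number divided by $\vol(\Sigma)+\vol(\p\Sigma)$. Then the Neumann problem
\[
\Delta f=a-\tfrac12\dot R,\qquad\p_\nu f=\dot H-a
\]
has a smooth solution $f$, and we have, uniformly,
\[
\cR(\gamma+sh,s\nabla f)=as+O(s^2),\qquad\cH(\gamma+sh,s\nabla f)=as+O(s^2).
\]
If $a\neq0$, both functions are positive for small $s$ with $as>0$, which contradicts (a) for the pair $(\gamma+sh,s\nabla f)$. So \eqref{eq.action} is zero for every $h$. Tensors $h$ supported in the interior give $\Ric=0$, and arbitrary ones then give $\II^{\p\Sigma}=0$.
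\end{proof}

\begin{remark}
The coefficient $2$ in front of $\Delta$ is what makes \eqref{eq.key} sufficient. With the coefficient $1$ used in \cite{GallowaySchoen,Mendes}, the term $|\nabla u|^2$ would be missing. The coefficient $2(n-1)/(n-2)$ of the conformal Laplacian would exclude $n=2$.
\end{remark}

Infinitesimal rigidity follows at once. We do not assume that $\Sigma$ is a MOTS, so the result will also apply to the leaves of the foliation.

\begin{proposition}\label{prop.rigidity}
Assume the interior and the boundary DEC, and let $\Sigma$ be a free boundary hypersurface that carries no metric of positive scalar curvature with minimal boundary. If a smooth function $\phi>0$ satisfies $L\phi\ge0$ and $B\phi=0$, then
\[
L\phi=0,\qquad X=\nabla\ln\phi,
\]
and $\Sigma$ has properties {\rm(1)--(4)} of Theorem \ref{thm.main}.
\end{proposition}

\begin{proof}
Set $Y=X-\nabla\ln\phi$. The definitions of $L$ and $B$, together with \eqref{eq.free}, give
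\[
\cR(\gamma,Y)=\frac{L\phi}{\phi}+\big(\mu+J(N)\big)+\tfrac12|\chi^+|^2,\qquad
\cH(\gamma,Y)=H^{\p M}-(\iota_\varrho\pi)^\top(N).
\]
The three summands of $\cR$ are nonnegative, and so is $\cH$. By Lemma \ref{lemma.key} they all vanish, $Y=0$, and (2) holds. In particular $L\phi=0$ and $\chi^+=0$, which gives (1). Finally,
\[
|J|\le\mu=-J(N),\qquad|(\iota_\varrho\pi)^\top|\le H^{\p M}=(\iota_\varrho\pi)^\top(N),
\]
so the equality case of the Cauchy--Schwarz inequality gives (3) and (4).
\end{proof}

It remains to construct the leaves, which will be graphs over $\Sigma$. Let $\Sigma$ be a free boundary MOTS, and let $\phi>0$ satisfy $B\phi=0$. Since $N$ is tangent to $\p M$ along $\p\Sigma$, we can extend $\phi N$ to a vector field $Z$ tangent to $\p M$. Let $\Phi_s$ be its flow. For small $v\in C^{2,\alpha}(\Sigma)$, consider the properly embedded hypersurface
\[
\Sigma[v]=\{\Phi_{v(x)}(x):x\in\Sigma\}.
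\]
Denote by $\theta[v]\in C^{0,\alpha}(\Sigma)$ its null mean curvature and by $\beta[v]\in C^{1,\alpha}(\p\Sigma)$ its function $-\langle N,\varrho\rangle$. Both depend smoothly on $v$ and vanish at $v=0$. The variation $\Sigma[sv]$ has normal speed $\phi v$, so \eqref{eq.variation} and the product rule give the derivatives
\begin{equation}\label{eq.linear}
\begin{aligned}
D\theta_0(v)&=L(\phi v)=-\phi\Delta v+2\phi\langle X-\nabla\ln\phi,\nabla v\rangle+vL\phi,\\
D\beta_0(v)&=B(\phi v)=\phi\,\p_\nu v .
\end{aligned}
\end{equation}

Write $\bar v$ for the mean value of $v$ on $\Sigma$. The linear map
\begin{equation}\label{eq.T}
T:C^{2,\alpha}(\Sigma)\to C^{0,\alpha}(\Sigma)\times C^{1,\alpha}(\p\Sigma),\qquad Tv=(-\phi\Delta v+\bar v,\ \phi\,\p_\nu v),
\end{equation}
is an isomorphism. Indeed, $Tv=(f,b)$ means that $\Delta v=(m-f)/\phi$, $\p_\nu v=b/\phi$, and $\bar v=m$ for some constant $m$. This Neumann problem is solvable for exactly one $m$, and the condition $\bar v=m$ selects exactly one solution. Note that $T1=(1,0)$.

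\begin{lemma}\label{lemma.foliation}
Let $\Sigma$ be a free boundary MOTS, and let $\phi>0$ satisfy $L\phi=0$, $B\phi=0$, and $X=\nabla\ln\phi$. Then a neighborhood of $\Sigma=\Sigma_0$ is foliated by free boundary hypersurfaces $\Sigma_t\cong\Sigma$, $|t|<\epsilon$, of constant null mean curvature. Their normal speed $\varphi$ is positive and satisfies $B\varphi=0$ on each leaf.
\end{lemma}

\begin{proof}
By \eqref{eq.linear}, the derivative at $0$ of the map $v\mapsto(\theta[v]+\bar v,\beta[v])$ is $T$. The inverse function theorem provides a smooth curve $v_t$ in $C^{2,\alpha}(\Sigma)$ with
\[
\theta[v_t]=t-\bar v_t,\qquad\beta[v_t]=0,\qquad v_0=0,\qquad\p_tv_t|_{t=0}=T^{-1}(1,0)=1 .
\]
This is an elliptic equation with an oblique boundary condition. Schauder regularity, applied to it and to its $t$-derivatives, shows that $v_t(x)$ is smooth in $(t,x)$. For small $|t|$ we have $\p_tv_t>0$. Thus the free boundary hypersurfaces $\Sigma_t=\Sigma[v_t]$ foliate a neighborhood of $\Sigma$, with normal speed $\varphi=(\p_tv_t)\langle Z,N\rangle>0$. As $\langle N,\varrho\rangle=0$ on every $\p\Sigma_t$, the second formula in \eqref{eq.variation} gives $B\varphi=0$.
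\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.4}

Since $\Sigma$ is stable, Proposition \ref{prop.rigidity} shows that Lemma \ref{lemma.foliation} applies. Let $\theta(t)$ be the null mean curvature of $\Sigma_t$ and $L_t$ its operator $L$. After decreasing $\epsilon$, we have $\tau\varphi\le c$ for some constant $c$ on $U=\bigcup_{0\le t<\epsilon}\Sigma_t$. Because $\Sigma$ is weakly outermost, $\theta(t)\ge0$ on $[0,\epsilon)$, and so \eqref{eq.variation} gives
\begin{equation}\label{eq.ode}
L_t\varphi=\theta'-\tau\varphi\,\theta+\tfrac12\varphi\,\theta^2\ge\theta'-c\,\theta .
\end{equation}
Each $\Sigma_t$ is diffeomorphic to $\Sigma$, so Proposition \ref{prop.rigidity} rules out $L_t\varphi>0$ on $\Sigma_t$. The right-hand side of \eqref{eq.ode} is constant on $\Sigma_t$, and therefore $\theta'\le c\,\theta$. Thus $e^{-ct}\theta(t)$ is nonincreasing, nonnegative, and zero at $t=0$, that is, $\theta\equiv0$. Now \eqref{eq.ode} says that $L_t\varphi=0$, and Proposition \ref{prop.rigidity} yields (1)--(4) on every $\Sigma_t$. \qed

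\medskip

With the boundary terms deleted, the same argument proves Theorem \ref{thm.closed} for stable $\Sigma$, and closed weakly outermost MOTS are always stable (see \cite{Galloway2018}).

\section{A Stability Result}\label{sec.5}

In the free boundary case, the implication from weakly outermost to stable was known when $\II^{\p M}(N,N)\le0$; see \cite{AlaeeLesourdYau} and the discussion in \cite[Section 2.3]{FerreiraNunes}. The sign condition served to produce a principal eigenfunction. It can be avoided by a conjugation, in agreement with the general theory of Robin problems \cite{Amann1983}. The rest of the argument follows the closed case \cite{AnderssonMarsSimon}, except that the competitors must be made exactly free boundary.

\begin{proposition}\label{prop.stable}
In any initial data set with boundary, a weakly outermost compact free boundary MOTS is stable. Consequently, Theorem \ref{thm.main} remains true without the stability hypothesis.
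\end{proposition}

\begin{proof}
Choose a smooth function $\psi>0$ with $\p_\nu\ln\psi=\II^{\p M}(N,N)$, so that $B(\psi v)=\psi\,\p_\nu v$ for all $v$. Choose a constant $\kappa$ with $\psi^{-1}L\psi+\kappa>0$. The operator $v\mapsto\psi^{-1}L(\psi v)+\kappa v$ then has a positive zeroth order coefficient. With the Neumann condition it therefore has an inverse $G:C^{0,\alpha}(\Sigma)\to C^{2,\alpha}(\Sigma)$ (cf.\ \cite[Theorem 6.31]{GilbargTrudinger}), which is compact as an operator on $C^{0,\alpha}(\Sigma)$. By the strong maximum principle and Hopf's lemma, $Gf>0$ on all of $\Sigma$ whenever $f\ge0$ and $f\not\equiv0$.

The Krein--Rutman theorem \cite[Theorem 3.2]{Amann1976} states that a compact operator on an ordered Banach space which maps the nonzero elements of the positive cone into the interior of that cone has a positive eigenvalue with an eigenvector in the interior. Thus $Gu=ru$ for some $r>0$ and some $u>0$, which is smooth by elliptic regularity. With $\phi=\psi u$ and $\lambda=r^{-1}-\kappa$, we obtain
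\[
\phi>0,\qquad L\phi=\lambda\phi,\qquad B\phi=0 .
\]

Form the graphs $\Sigma[v]$ using this $\phi$. By \eqref{eq.linear}, the map $v\mapsto(-\phi\Delta v+\bar v,\beta[v])$ has derivative $T$ at $0$. As in Lemma \ref{lemma.foliation}, the local preimage of $(t,0)$ is a smooth function $v_t$, with $v_t=t+O(t^2)$ in $C^{2,\alpha}(\Sigma)$. For small $t>0$, the hypersurface $\Sigma[v_t]$ is free boundary, lies outside $\Sigma$, is homologous to it, and has
\[
\theta[v_t]=t\lambda\phi+O(t^2).
\]
Since $\Sigma$ is weakly outermost, $\lambda\ge0$. Hence $L\phi\ge0$, and $\Sigma$ is stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlaeeLesourdYau} A. Alaee, M. Lesourd, and S.-T. Yau, \emph{Stable surfaces and free boundary marginally outer trapped surfaces}, Calc. Var. Partial Differential Equations \textbf{60} (2021), no. 5.

\bibitem{AlmarazLimaMari} S. Almaraz, L. L. de Lima, and L. Mari, \emph{Spacetime positive mass theorems for initial data sets with non-compact boundary}, Int. Math. Res. Not. IMRN (2021), 2783--2841.

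\bibitem{AlmeidaMendes} D. de Almeida and A. Mendes, \emph{Rigidity results for free boundary hypersurfaces in initial data sets with boundary}, arXiv:2502.09433.

\bibitem{Amann1976} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976), 620--709.

\bibitem{Amann1983} H. Amann, \emph{Dual semigroups and second order linear elliptic boundary value problems}, Israel J. Math. \textbf{45} (1983), 225--254.

\bibitem{Ambrozio} L. C. Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. \textbf{25} (2015), 1001--1017.

\bibitem{AnderssonEichmairMetzger} L. Andersson, M. Eichmair, and J. Metzger, \emph{Jang's equation and its applications to marginally trapped surfaces}, Contemp. Math. \textbf{554} (2011), 13--45.

\bibitem{AnderssonMarsSimon} L. Andersson, M. Mars, and W. Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. \textbf{12} (2008), 853--888.

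\bibitem{BarbosaConrado} E. Barbosa and F. Conrado, \emph{Topological obstructions to nonnegative scalar curvature and mean convex boundary}, arXiv:1811.08519.

\bibitem{CarlottoLi} A. Carlotto and C. Li, \emph{Constrained deformations of positive scalar curvature metrics, II}, Comm. Pure Appl. Math. \textbf{77} (2024).

\bibitem{FerreiraNunes} E. Ferreira and I. Nunes, \emph{Area-charge inequalities and local rigidity of free boundary MOTS in charged initial data sets}, arXiv:2606.22184.

\bibitem{Galloway2008} G. J. Galloway, \emph{Rigidity of marginally trapped surfaces and the topology of black holes}, Comm. Anal. Geom. \textbf{16} (2008), 217--229.

\bibitem{Galloway2018} G. J. Galloway, \emph{Rigidity of outermost MOTS: the initial data version}, Gen. Relativity Gravitation \textbf{50} (2018), Paper No. 32.

\bibitem{GallowaySchoen} G. J. Galloway and R. Schoen, \emph{A generalization of Hawking's black hole topology theorem to higher dimensions}, Comm. Math. Phys. \textbf{266} (2006), 571--576.

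\bibitem{GilbargTrudinger} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Hawking} S. W. Hawking, \emph{Black holes in general relativity}, Comm. Math. Phys. \textbf{25} (1972), 152--166.

\bibitem{KazdanWarner} J. L. Kazdan and F. W. Warner, \emph{Prescribing curvatures}, Proc. Sympos. Pure Math. \textbf{27}, Part 2 (1975), 309--319.

\bibitem{Lott} J. Lott, \emph{Mean curvature flow in a Ricci flow background}, Comm. Math. Phys. \textbf{313} (2012), 517--533.

\bibitem{Mendes} A. Mendes, \emph{Rigidity of free boundary MOTS}, Nonlinear Anal. \textbf{220} (2022); arXiv:2109.07984.

\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SchoenYau} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

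\end{thebibliography}

\end{document}
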